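\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Tr{\mathrm{Tr}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Analytic functions with singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $z$ be a CM point of discriminant $-D$. The values at $z$ of the $j$-function and of $\chi^*=E_2^*E_4E_6/\Delta$ lie in the ring class field and have logarithmic height $D^{o(1)}$. We prove a converse which assumes no modularity, integrality or reciprocity law. Consider a real analytic function on an arc of the geodesic of an indefinite integral binary quadratic form. If its CM values lie in the ring class fields and have height at most $D^{1/2-\epsilon}$, then it is an algebraic function of $z$, $j$ and $\chi^*$. A holomorphic function on a disc with such values of height at most $D^{1-\epsilon}$ is an algebraic function of $z$ and $j$. Both exponents are best possible. As applications, we classify the weak Maass forms of weight $0$ with singular moduli in this sense, and we show that Maass cusp forms and nonholomorphic harmonic weak Maass forms of half integral weight have none.
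\end{abstract}

\maketitle

\section{Introduction}

Let $z=x+iy$ lie in the upper half plane $\HH$, and put $q:=e^{2\pi iz}$. With the normalized Eisenstein series $E_k$ and $\Delta=\eta^{24}$, we have
\[
j(z)=\frac{E_4(z)^3}{\Delta(z)}=q^{-1}+744+196884q+\cdots.
\]
A CM point is the root $z\in\HH$ of a primitive positive definite integral form $[a,b,c]$. We write $D(z):=4ac-b^2$. The singular modulus $j(z)$ is algebraic, and $H_z:=\QQ(z,j(z))$ is the ring class field of discriminant $-D(z)$.

Zagier \cite{Zag} and Bruinier and Funke \cite{BF2} showed that the traces $\Tr_d(f)$, $d<0$, of the CM values of a weakly holomorphic modular function $f$ are Fourier coefficients in weight $\frac32$. For $d>0$, the CM points are replaced by the geodesics
\[
c_Q:=\{z\in\HH\ |\ A|z|^2+Bx+C=0\}
\]
of the integral forms $Q=[A,B,C]$ of discriminant $d$. The resulting traces of cycle integrals are the coefficients of a harmonic weak Maass form $\hat H(f)$ of weight $\frac12$, by work of Duke, Imamo\=glu, and T\'oth \cite{DIT} and Bruinier, Funke, and Imamo\=glu \cite{BFI}. Choi and Lim \cite{CL} related the two kinds of traces through radial limits.

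These developments raise the question of how far the algebraicity of singular moduli extends beyond modular functions. It does extend to
\[
\chi^*:=\frac{E_2^*E_4E_6}{\Delta},\qquad E_2^*(z):=E_2(z)-\frac{3}{\pi y},
\]
and hence to nearly holomorphic modular functions with algebraic coefficients, as Masser \cite{Mas} and Shimura \cite{Shi} proved. This fact underlies the work of Miller and Pixton \cite{MP} and the formula of Bruinier and Ono \cite{BO} for the partition function (see also \cite{LR, Spe}). Algebraicity of values on Hecke orbits was studied by Choi and Lim \cite{CL2} for harmonic weak Maass forms of weight $0$.

In this paper, we show that there are no other examples on the geodesics $c_Q$, even among arbitrary real analytic functions. Some restriction on the values is needed for such a statement, since an analytic function can be made to take algebraic values on any countable set \cite{Sta}. We restrict only their degree and height, and we find the exact threshold for the height.

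Let $\hgt$ denote the absolute logarithmic Weil height, and let $\beta,\delta\geq0$. We say that a function $\varphi$ takes a {\it $(\beta,\delta)$-value} at a CM point $z$ if $\varphi(z)$ is algebraic and
\[
\hgt(\varphi(z))\leq D(z)^{\beta},\qquad [H_z(\varphi(z)):H_z]\leq D(z)^{\delta}.
\]
For a compact set $E\subset\HH$, let $N_{\beta,\delta}(\varphi,E,X)$ be the number of CM points $z\in E$ with $D(z)\leq X$ at which this happens, and put
\[
\theta_{\beta,\delta}(\varphi,E):=\liminf_{X\to\infty}\frac{\log(1+N_{\beta,\delta}(\varphi,E,X))}{\log X}.
\]
The number of all CM points in $E$ with $D(z)\leq X$ has order $X$ if $E$ is an arc of $c_Q$, and order $X^{3/2}$ if $E$ is a disc (see Lemma \ref{count}).

\begin{thm}\label{geodesic}
Let $Q$ be an integral binary quadratic form of positive discriminant, and let $E$ be a compact arc of $c_Q$.
\begin{enumerate}
\item Let $\varphi$ be a real analytic function on $E$ which is not algebraic over $\CC(z,j,\chi^*)$. Then
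\[
\theta_{\beta,\delta}(\varphi,E)\leq\frac56+\frac{\beta+5\delta}{3}.
\]
In particular, if $\beta+5\delta<\frac12$, then every real analytic function which takes $(\beta,\delta)$-values on a set of CM points of $E$ of positive lower density is an algebraic function of $z$, $j$ and $\chi^*$.
\item For every $\beta>\frac12$, there is a real analytic function on $E$, not algebraic over $\CC(z,j,\chi^*)$, which takes $(\beta,0)$-values at all but finitely many CM points of $E$.
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Conversely, Lemma \ref{height} shows that a function algebraic over $\overline{\QQ}(z,j,\chi^*)$ takes $(\epsilon,\epsilon)$-values at all but finitely many CM points of $E$, for every $\epsilon>0$.
\item On the imaginary axis, the CM points are the points $i\sqrt r$ with $r\in\QQ_{>0}$. There the theorem characterizes the classical singular values of the first and second kind, $k_r$ and $\alpha(r)$ in the notation of \cite{BB}.
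\item The condition on the degree cannot be omitted. The function $j(z-z^2)$ has algebraic values of height $D^{o(1)}$ at the CM points of an arc of the imaginary axis. It is not algebraic over $\CC(z,j,\chi^*)$ there, because the line $x=\frac12$ is a natural boundary for it (compare Lemma \ref{extend}).
\end{enumerate}
\end{rmk}

For holomorphic functions on a disc, the function $\chi^*$ disappears and the threshold doubles.

\begin{thm}\label{disc}
Let $E\subset\HH$ be a closed disc.
\begin{enumerate}
\item Let $\varphi$ be holomorphic near $E$ and not algebraic over $\CC(z,j)$. Then
\[
\theta_{\beta,\delta}(\varphi,E)\leq1+\frac{\beta+4\delta}{2}.
\]
In particular, if $\beta+4\delta<1$, then every holomorphic function which takes $(\beta,\delta)$-values on a set of CM points of $E$ of positive lower density is an algebraic function of $z$ and $j$.
\item For every $\beta>1$, there is an entire function, not algebraic over $\CC(z,j)$, which takes $(\beta,0)$-values at all but finitely many CM points of $E$.
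\end{enumerate}
\end{thm}

Thus a $q$-series with singular moduli is automatically modular.

\begin{cor}\label{periodic}
Let $\varphi$ be a holomorphic function on $\HH$ with a positive integer period. Suppose that $\beta+4\delta<1$ and that $\varphi$ takes $(\beta,\delta)$-values at all but finitely many CM points of some disc. Then $\varphi$ is a weakly holomorphic modular function on a subgroup of finite index in $\SL_2(\ZZ)$.
\end{cor}

We now turn to nonholomorphic automorphic forms. We say that a function on $\HH$ {\it has singular moduli} if, for some $\beta,\delta$ with $\beta+5\delta<\frac12$, it takes $(\beta,\delta)$-values at all but finitely many CM points of some nonempty open set. Let $R_k:=2i\frac{\partial}{\partial z}+\frac ky$ be the raising operator, and let $R^r$ denote its $r$-fold iterate in the appropriate weights. A weak Maass form is an automorphic eigenfunction of the Laplacian with at most linear exponential growth at the cusps.

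\begin{thm}\label{maass}
Let $F\neq0$ be a weak Maass form of weight $0$ on a congruence subgroup. If $F$ has singular moduli, then its eigenvalue is $-r(r+1)$ for an integer $r\geq0$, and
\[
F=R^rf+\overline{R^rg}
\]
for weakly holomorphic modular forms $f$ and $g$ of weight $-2r$. In particular, no nonzero Maass cusp form has singular moduli.
\end{thm}

Every function of this shape does have singular moduli when $\pi^rf$ and $\pi^rg$ have algebraic coefficients, since $R^rf$ and $R^rg$ are then algebraic over $\overline\QQ(j,\chi^*)$. In other weights, we remove the CM period by dividing by a power of $\eta$. Let $\xi_k:=2iy^k\overline{\frac{\partial}{\partial\bar z}}$.

\begin{thm}\label{harmonic}
Let $k\in\frac12\ZZ$ with $k\notin\{0,-1,-2,\dots\}$, and let $F$ be a harmonic weak Maass form of weight $k$ on a congruence subgroup. If $F/\eta^{2k}$ has singular moduli, then $\xi_k(F)$ is constant. Hence $F$ is weakly holomorphic unless $k=2$.
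\end{thm}

This applies to the completions of Ramanujan's mock theta functions, and to the forms $\hat H(f)$ with nonzero shadow.

\begin{rmk}
\begin{enumerate}
\item The Diophantine tool is Schneider's method \cite{Sch}. Versions of it for points of growing degree were given by Gramain, Mignotte, and Waldschmidt \cite{GMW} and by Surroca \cite{Sur}, and Theorem \ref{criterion} is a criterion of that type. The new point is that complex multiplication lies exactly on the boundary of the criterion, both for $(z,j,\chi^*)$ on a geodesic and for $(z,j)$ on a disc. This leaves no room for one more function. The counterexamples use the interpolation method of St\"ackel \cite{Sta}.
\item Our results do not prove that any single value is transcendental, and they do not decide the arithmetic nature of $\Tr_d(f)$ for $d>0$. For a general real analytic function with singular moduli on an open set, we obtain an algebraic relation on every geodesic $c_Q$, but not one relation on the whole open set.
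\end{enumerate}
\end{rmk}

The paper proceeds as follows. Section \ref{cm} collects estimates for the number of CM points and the heights of singular moduli. Section \ref{crit} contains the criterion for algebraic dependence. In Section \ref{proof1}, we deduce Theorems \ref{geodesic} and \ref{disc} and Corollary \ref{periodic}. Section \ref{functional} gives two lemmas on functions that are algebraic over quasimodular forms, and Section \ref{proof2} uses them to prove Theorems \ref{maass} and \ref{harmonic}.

\section{CM points and heights of singular moduli}\label{cm}

In this section, we record the facts about complex multiplication that we need. Implied constants may depend on $E$, $Q$, $\epsilon$ and the functions under consideration.

\subsection{Counting CM points}

\begin{lem}\label{count}
Put $\kappa=1$ if $E$ is a compact arc of $c_Q$, and $\kappa=\frac32$ if $E$ is a closed disc. The number of CM points $z\in E$ with $D(z)\leq X$ is asymptotic to a positive multiple of $X^{\kappa}$. Moreover, $\hgt(z)\ll\log D(z)$ for these points.
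\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{count}]
The root of $[a,b,c]$ satisfies $x=-b/2a$, $y=\sqrt D/2a$ and $|z|^2=c/a$. Thus $a,|b|,c\ll\sqrt D$ if $z\in E$, which gives the bound for $\hgt(z)$. The root lies on $c_Q$ if and only if $2Ac-Bb+2Ca=0$, and this equation defines a primitive sublattice of rank $2$. The real positive definite forms with $4ac-b^2\leq1$ and root in $E$ therefore fill a bounded region of dimension $2\kappa$ with piecewise smooth boundary. We are counting the primitive lattice points in its dilation by $\sqrt X$.
\end{proof}

\subsection{Heights}
Let $h(-D)$ be the class number, so that $[H_z:\QQ]=2h(-D)$ for $D=D(z)$. The algebraicity statement below is due to Masser \cite[Appendix I]{Mas}. We recall its proof in order to bound the denominator.

\begin{lem}\label{height}
Let $z$ be a CM point and $D=D(z)$. For $g\in\{j,\chi^*\}$, we have $g(z)\in\QQ(j(z))$ and
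\[
h(-D)\bigl(1+\hgt(g(z))\bigr)\ll D^{\frac12+\epsilon},\qquad \hgt(g(z))\ll D^{\epsilon}.
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{height}]
For a lattice $\Lambda$, let $s(\Lambda):=\lim_{t\to0^+}\sum_{\omega\neq0}\omega^{-2}|\omega|^{-t}$. For $u\notin\Lambda$, the same limit over the coset $u+\Lambda$ equals $\wp(u;\Lambda)+s(\Lambda)$. For $\Lambda=\ZZ+\ZZ z$, we have $s(\Lambda)=\frac{\pi^2}{3}E_2^*(z)$ (see \cite{Wei}). The lattice $\Lambda':=(\sqrt{-D})^{-1}\Lambda$ contains $\Lambda$ with index $D$, and $s(\Lambda')=-Ds(\Lambda)$. Splitting $\Lambda'$ into cosets, we find
\[
-2D\chi^*(z)=\sum_{0\neq u\in\Lambda'/\Lambda}w(u),\qquad w(u):=\frac{3}{\pi^2}\,\wp(u;\Lambda)\frac{E_4(z)E_6(z)}{\Delta(z)}.
\]
Here $w$ is a rational multiple of the Weber function, and the sum runs over the kernel of $\pm\sqrt{-D}$. Hence an automorphism of $\CC$ which sends $j(z)$ to $j(z')$ sends $\chi^*(z)$ to $\chi^*(z')$. In particular, $\chi^*(z)\in\QQ(j(z))$. For $u$ of order dividing $D$, the modular function $D^2w(u)$ has algebraic integer coefficients at all cusps, so it is integral over $\ZZ[j]$ (see \cite[Chapter 6]{Lan} for the expansions). Thus $2D^3\chi^*(z)$ is an algebraic integer.

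The conjugates of $g(z)$ are the values of $g$ at the roots of the reduced primitive forms $[a,b,c]$ of discriminant $-D$. At such a root, $\log^+|g|\ll\sqrt D/a$ and $a\leq\sqrt D$. Therefore
\[
h(-D)\bigl(1+\hgt(g(z))\bigr)\ll\log D\sum_{[a,b,c]}\frac{\sqrt D}{a}.
\]
Write $a=e^2a'$ with $a'$ square-free. The congruence $b^2\equiv-D\pmod{4a}$ has $O(ea^{\epsilon})$ solutions, so the sum is
\[
\ll D^{\frac12+\epsilon}\sum_{e,a'\leq\sqrt D}\frac1{ea'}.
\]
This proves the first bound. The second follows from it and Siegel's estimate $h(-D)\gg D^{\frac12-\epsilon}$.
\end{proof}

\subsection{The function $\chi^*$ on a geodesic}

\begin{lem}\label{extend}
On $c_Q$, the function $\chi^*$ agrees with
\[
\chi_Q(z):=\left(E_2(z)-\frac{3i}{\pi}\cdot\frac{2Az+B}{Q(z,1)}\right)\frac{E_4(z)E_6(z)}{\Delta(z)},
\]
which is holomorphic on $\HH$. The functions $z$, $j$ and $\chi_Q$ are algebraically independent over $\CC$.
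\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{extend}]
The equation of $c_Q$ reads $(z-\bar z)(2Az+B)=2Q(z,1)$, so $1/y=i(2Az+B)/Q(z,1)$ on $c_Q$. The roots of $Q(z,1)$ are real. The last assertion follows from the algebraic independence of $z,E_2,E_4,E_6$, proved by Mahler \cite{Mah}.
\end{proof}

\section{A criterion for algebraic dependence}\label{crit}

We use two standard inequalities (see \cite[Chapter 3]{Wal}). Suppose that $P\in\ZZ[T_1,\dots,T_m]$ has degree at most $L_i$ in $T_i$, and that the absolute values of its coefficients have sum at most $\ell$, where $\ell\geq1$. If $\zeta_1,\dots,\zeta_m$ lie in a number field of degree $d$ and $\gamma:=P(\zeta_1,\dots,\zeta_m)\neq0$, then
\begin{equation}\label{liouville}
\bigl|\log|\gamma|\bigr|\leq d\hgt(\gamma)\leq d\Bigl(\log\ell+\sum_iL_i\hgt(\zeta_i)\Bigr).
\end{equation}

\begin{thm}\label{criterion}
Let $U\subset\CC$ be a bounded simply connected domain, and let $f_1,\dots,f_m$ be bounded holomorphic functions on $U$. Let $z_1,z_2,\dots$ be distinct points in a compact subset $E$ of $U$. Suppose that $f_1(z_n),\dots,f_m(z_n)$ lie in a number field of degree $d_n$, and that
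\[
d_n\ll n^{\alpha},\qquad d_n\hgt(f_i(z_n))\ll n^{\alpha_i},
\]
where $0\leq\alpha\leq\alpha_i<1$. If
\begin{equation}\label{condition}
\sum_{i=1}^m(1-\alpha_i)>1+\alpha,
\end{equation}
then $f_1,\dots,f_m$ are algebraically dependent over $\QQ$.
\end{thm}

\begin{proof}[\bf Proof of Theorem \ref{criterion}]
Choose $\epsilon>0$ such that $\alpha_i+\epsilon<1$ for all $i$ and $\sum_i(1-\alpha_i-\epsilon)\geq1+\alpha+\epsilon$. For a large integer $n_0$, put
\[
L_i:=\lfloor n_0^{1-\alpha_i-\epsilon}\rfloor,\qquad M:=\prod_i(L_i+1),\qquad Y:=\lceil\exp(n_0^{1-\alpha-\epsilon})\rceil.
\]
Then $M\log Y\geq n_0^2$. With implied constants independent of $n$ and $n_0$, the hypotheses give
\begin{equation}\label{Sn}
S_n:=d_n\Bigl(\log(MY)+\sum_iL_i\hgt(f_i(z_n))\Bigr)\ll\max(n,n_0)^{1-\epsilon}.
\end{equation}

Consider the $(Y+1)^M$ polynomials $P$ of degree at most $L_i$ in $T_i$ with coefficients in $\{0,1,\dots,Y\}$. By (\ref{liouville}), the values $P(f_1(z_n),\dots,f_m(z_n))$ have absolute value at most $e^{S_n}$, and two distinct values are at least $e^{-S_n}$ apart. So there are at most $9e^{4S_n}$ of them. By (\ref{Sn}), the vector of values at $z_1,\dots,z_{n_0}$ has at most $\exp(O(n_0^{2-\epsilon}))$ possibilities. For large $n_0$, two polynomials give the same vector. Let $P\neq0$ be their difference. Then $G:=P(f_1,\dots,f_m)$ vanishes at $z_1,\dots,z_{n_0}$.

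Suppose that $G$ is not identically zero. It has finitely many zeros in $E$, so there is a least $n>n_0$ with $G(z_n)\neq0$. By (\ref{liouville}) and (\ref{Sn}),
\begin{equation}\label{lower}
\log|G(z_n)|\geq-O(n^{1-\epsilon}).
\end{equation}
Map $U$ conformally onto the unit disc, and let $\rho<1$ be the maximum of $|u-v|/|1-\bar vu|$ for $u,v$ in the image of $E$. We divide $G$ by the Blaschke product with zeros $z_1,\dots,z_{n-1}$ and apply the maximum principle. This gives
\[
\log|G(z_n)|\leq(n-1)\log\rho+\log\sup_U|G|\leq(n-1)\log\rho+O(n^{1-\epsilon}),
\]
which contradicts (\ref{lower}) when $n_0$ is large. Hence $G=0$.
\end{proof}

\begin{rmk}
Order the CM points of $E$ by discriminant, and ignore the $\epsilon$ in Lemma \ref{height}. For $(z,j,\chi_Q)$ on an arc, $\alpha=\alpha_i=\frac12$, and both sides of (\ref{condition}) equal $\frac32$. For $(z,j)$ on a disc, $\alpha=\alpha_i=\frac13$, and both sides equal $\frac43$. In either case, any further function with $\alpha_i<1$ makes the inequality strict.
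\end{rmk}

\section{Proofs of Theorems \ref{geodesic} and \ref{disc} and Corollary \ref{periodic}}\label{proof1}

We treat the two theorems together. Let
\[
(m,\kappa)=(4,1),\quad(f_1,\dots,f_m)=(z,j,\chi_Q,\varphi)
\]
if $E$ is an arc, and
\[
(m,\kappa)=(3,\tfrac32),\quad(f_1,\dots,f_m)=(z,j,\varphi)
\]
if $E$ is a disc. In both cases, $f_1,\dots,f_{m-1}$ are algebraically independent by Lemma \ref{extend}, and $(m-2)\kappa=m/2$.

\begin{proof}[\bf Proof of Theorem \ref{geodesic} (1) and Theorem \ref{disc} (1)]
A real analytic function on an arc of a circle or line extends holomorphically to a neighborhood of the arc. So in both cases the $f_i$ are bounded and holomorphic on a bounded simply connected neighborhood $U$ of $E$.

Suppose that the asserted bound fails. Then we can choose $\theta<\theta_{\beta,\delta}(\varphi,E)$ and $\lambda>\frac12+\delta$ such that
\begin{equation}\label{theta}
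(m-1)\theta>(m+1)\lambda+\beta.
\end{equation}
By Lemma \ref{count}, $\theta<\kappa$. Let $z_1,z_2,\dots$ be the CM points of $E$ at which $\varphi$ takes a $(\beta,\delta)$-value, ordered by $D(z)$. By the choice of $\theta$, we have $D(z_n)\ll n^{1/\theta}$.

All $f_i(z_n)$ lie in $H_{z_n}(\varphi(z_n))$, whose degree $d_n$ is at most $2h(-D)D^{\delta}$ with $D=D(z_n)$. By Lemmas \ref{count} and \ref{height}, the estimates required in Theorem \ref{criterion} hold with
\[
\alpha=\alpha_1=\dots=\alpha_{m-1}=\frac\lambda\theta,\qquad\alpha_m=\frac{\lambda+\beta}{\theta}.
\]
Since $(m-2)\theta<m/2<m\lambda$, the inequality (\ref{theta}) gives $\lambda+\beta<\theta$. Thus every $\alpha_i$ is less than $1$. Finally, (\ref{condition}) is equivalent to (\ref{theta}). Therefore $f_1,\dots,f_m$ are algebraically dependent, and $\varphi$ is algebraic over $\QQ(f_1,\dots,f_{m-1})$, contrary to the hypothesis.

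For a set of positive lower density, $\theta_{\beta,\delta}(\varphi,E)=\kappa$. This gives the remaining assertions.
\end{proof}

To show that the thresholds are exact, we approximate complex numbers by elements of a ring class field. We use expansions whose base is a singular modulus.

\begin{lem}\label{approx}
Let $z$ be a CM point with $D=D(z)$ sufficiently large, let $\zeta$ lie in a fixed bounded subset of $\CC$, and let $T\geq1$. Then there is $\gamma\in H_z$ such that
\[
|\zeta-\gamma|\leq e^{-T},\qquad\hgt(\gamma)\ll TD^{-\frac12+\epsilon}+D^{\frac12}.
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{approx}]
Let $J\in H_z$ be the singular modulus of the principal form of discriminant $-D$. Then $|J|\asymp e^{\pi\sqrt D}$, and $\hgt(J)\ll D^\epsilon$ by Lemma \ref{height}. Put $\zeta_0:=\zeta$. Recursively, choose $a_i\in\ZZ[\sqrt{-D}]$ with $|\zeta_i-a_i|\leq\sqrt D$, and put $\zeta_{i+1}:=J(\zeta_i-a_i)$. Then $|a_i|\ll\sqrt D|J|$, and
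\[
\gamma:=\sum_{i=0}^la_iJ^{-i}\quad\text{satisfies}\quad|\zeta-\gamma|\leq\sqrt D|J|^{-l}.
\]
The right hand side is at most $e^{-T}$ for some $l\ll1+T/\sqrt D$. Each $a_i$ is an algebraic integer whose conjugates have absolute value $|a_i|$. Hence
\[
\hgt(\gamma)\leq l\hgt(J)+\log^+\sum_i|a_i|\ll lD^{\epsilon}+\sqrt D.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{geodesic} (2) and Theorem \ref{disc} (2)]
Let $z_1,z_2,\dots$ be all CM points of $E$, ordered so that $D_n:=D(z_n)$ is nondecreasing. By Lemma \ref{count}, $n\ll D_n^{\kappa}$. Put $p_n(z):=\prod_{i<n}(z-z_i)$. For $i<n$, the number $z_n-z_i$ has degree at most $4$ and height $O(\log D_n)$. Thus
\[
|p_n(z_n)|\geq\exp(-O(n\log D_n)).
\]

For any numbers $c_n$ with $|c_n|\leq1/n!$, the series $\varphi:=\sum_nc_np_n$ is entire, and its partial sums are bounded on $E$ independently of the $c_n$. Suppose that $c_1,\dots,c_{n-1}$ have been chosen. As $c_n$ varies, $\varphi(z_n)$ fills a disc of radius at least $\exp(-O(n\log D_n))$. We apply Lemma \ref{approx} to two disjoint smaller discs inside it. This gives two choices of $c_n$ for which
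\[
\varphi(z_n)\in H_{z_n},\qquad\hgt(\varphi(z_n))\ll D_n^{\kappa-\frac12+2\epsilon}.
\]
For the finitely many small $D_n$, we use instead that $\QQ(z_n)$ is dense in $\CC$. If $\beta>\kappa-\frac12$ and $\epsilon$ is small, we obtain uncountably many functions $\varphi$ which take $(\beta,0)$-values at all but finitely many $z_n$.

A polynomial in $f_1,\dots,f_m$ vanishes identically if and only if it vanishes at every $z_n$. This is a system of linear equations over $\overline\QQ$ for its coefficients. So if one of our functions $\varphi$ is algebraic over $\CC(f_1,\dots,f_{m-1})$, then it is algebraic over $\overline\QQ(f_1,\dots,f_{m-1})$. Only countably many functions have this property.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{periodic}]
By Theorem \ref{disc}, there is a polynomial $P\neq0$ with $P(z,j(z),\varphi(z))=0$ on $\HH$. If $N$ is a period, then $P(T,j(z),\varphi(z))$ vanishes at $T=z+nN$ for all $n\in\ZZ$. Hence all of its coefficients vanish, and $\varphi$ is algebraic over $\CC(j)$. The functions $\varphi\circ\gamma$ for $\gamma\in\SL_2(\ZZ)$ are roots of the same polynomial over $\CC(j)$. So there are finitely many of them, and each is bounded by a power of $|j|$ as $y\to\infty$.
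\end{proof}

\section{Functions algebraic over quasimodular forms}\label{functional}

To apply Theorem \ref{geodesic} to automorphic forms, we must decide when their restrictions to vertical lines are algebraic. Let $\mathcal P$ be the field of convergent Puiseux series in $q$ with finitely many negative exponents. By putting $z=iy$, we regard its elements as functions of large real $y$. Comparing leading terms shows that $y$ is transcendental over $\mathcal P$.

Let $\mathcal M$ be the algebraic closure of $\CC(E_2,E_4,E_6)$ in $\mathcal P$. For $x\in\QQ$, the functions $E_4(z+x)$, $E_6(z+x)$ and $E_2(z+x)-E_2(z)$ are modular forms on congruence subgroups. Hence $\mathcal M$ is stable under rational translations.

\begin{lem}\label{diverge}
Let $\psi$ be a real analytic function of large $y$ which is algebraic over $\mathcal P(y)$. Suppose that it has an asymptotic expansion
\[
\psi(y)\sim e^{2\pi\mu y}y^{\nu}\sum_{l\geq0}b_ly^{-l}\qquad(y\to\infty)
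\]
with $\mu,\nu\in\QQ$. Then $\sum b_ly^{-l}$ converges for large $y$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{diverge}]
Since $e^{2\pi\mu y}y^\nu$ is algebraic over $\mathcal P(y)$, we may assume that $\mu=\nu=0$. Take a nontrivial relation $\sum_{a,b}u_{a,b}y^a\psi^b=0$ with $u_{a,b}\in\mathcal P$. After multiplication by a power of $q$, no $u_{a,b}$ has a negative exponent, and some $u_{a,b}$ has a nonzero constant term. The constant terms form a polynomial $P\neq0$ with $P(y,\psi(y))=O(e^{-cy})$ for some $c>0$. Therefore $P(y,\sum b_ly^{-l})=0$ as a formal series, and an algebraic power series converges.
\end{proof}

Let $r\geq0$, and let $V$ be the space of polynomials of degree at most $2r$, with the action of weight $-2r$. An {\it Eichler integral} on a congruence subgroup $\Gamma$ is a holomorphic function $u$ on $\HH$ such that $u^{(2r+1)}$ is a weakly holomorphic modular form of weight $2r+2$ on $\Gamma$. The cocycle $\gamma\mapsto u|_{-2r}\gamma-u$ defines a class $[u]\in H^1(\Gamma,V)$.

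\begin{lem}\label{eichler}
Let $u$ be an Eichler integral on $\Gamma$. Suppose that $u(z+t)-u(z)$ is algebraic over $\CC(z,E_2,E_4,E_6)$ for all rational $t$ near $0$. Then $u-p$ is a weakly holomorphic modular form of weight $-2r$ on $\Gamma$ for some $p\in V$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{eichler}]
We first show that $[v]=0$ for every Eichler integral $v$, on a congruence subgroup $\Gamma'$, which is algebraic over $\CC(z,E_2,E_4,E_6)$. We use differential Galois theory (see \cite{PS}).

Let $\mathcal F$ be the field of modular functions on $\Gamma'$, with the derivation $d/dj$. The spaces
\[
W_0:=j'\cdot\langle1,z,z^2\rangle,\qquad W_1:=(j')^rV,\qquad W_2:=W_1+\CC(j')^rv
\]
are stable under composition with $\Gamma'$. At each cusp, their elements are polynomials in $z$ whose coefficients are meromorphic in the local parameter. By taking Wronskians, we see that each $W_i$ is the solution space of a linear differential equation over $\mathcal F$ with regular singularities.

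The Picard--Vessiot field of $W_0$ contains $z,E_2,E_4,E_6$. Its Galois group is the Zariski closure of the monodromy, namely $\PSL_2(\CC)$. Adjoining $W_2$ gives a finite extension, since $v$ is algebraic. The Galois group $G$ of the larger field is therefore reductive, and $W_1$ has a $G$-stable complement in $W_2$. The group $\Gamma'$ acts through $G$, and it acts trivially on $W_2/W_1$. So it fixes this complement, which means that $[v]=0$.

Now the Eichler--Shimura isomorphism
\[
H^1(\Gamma,V)\cong M_{2r+2}(\Gamma)\oplus\overline{S_{2r+2}(\Gamma)}
\]
is compatible with passage to subgroups and with the action of $\SL_2(\QQ)$. Let $(g_1,\overline{g_2})$ correspond to $[u]$. Taking $v=u(z+t)-u(z)$, we get $g_i(z+t)=g_i(z)$ for all small rational $t$. Thus $g_1$ and $g_2$ are constant. Their weight is positive, so they vanish and $[u]=0$.
\end{proof}

\section{Proofs of Theorems \ref{maass} and \ref{harmonic}}\label{proof2}

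Let $F$ be as in either theorem, with $k=0$ in Theorem \ref{maass}. It is real analytic on $\HH$. A vertical line with rational real part is a geodesic $c_Q$. If it meets the open set in the hypothesis, then Theorem \ref{geodesic} gives an algebraic relation for $F/\eta^{2k}$ on an arc, and hence on the whole line. Thus there is an open interval $I$ such that
\begin{equation}\label{vertical}
y\mapsto F(x+iy)\ \text{ is algebraic over $\mathcal M(y)$ for every }x\in I\cap\QQ.
\end{equation}
Below, the Fourier indices $n$ run over $\frac1N\ZZ$ for a suitable $N$. We write $e(x):=e^{2\pi ix}$ and $(a)_l:=a(a+1)\cdots(a+l-1)$.

\begin{proof}[\bf Proof of Theorem \ref{maass}]
Write the eigenvalue as $s(1-s)$, and suppose first that $s\notin\ZZ$. We have
\[
F(z)=a_0(y)+\sqrt y\sum_{n\neq0}\Bigl(a_nK_{s-\frac12}(2\pi|n|y)+b_nI_{s-\frac12}(2\pi|n|y)\Bigr)e(nx),
\]
where only finitely many $b_n$ are nonzero. An invariant function of $y$ alone is constant, and the eigenvalue is nonzero. So some term with $n\neq0$ occurs. Let $\mu$ be the largest $|n|$ with $b_n\neq0$ if there is one, and otherwise the smallest $|n|$ with $a_n\neq0$. The dominant terms, of index $\pm\mu$, depend on $x$ through a nonconstant trigonometric polynomial. Choose $x_1,x_2\in I\cap\QQ$ at which it has different values. The asymptotic expansions of the Bessel functions give
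\[
F(x_1+iy)-F(x_2+iy)\sim ce^{\pm2\pi\mu y}\sum_{l\geq0}\frac{(s)_l(1-s)_l}{l!\,(\pm4\pi\mu y)^l},\qquad c\neq0.
\]
The series diverges because $s\notin\ZZ$. This contradicts (\ref{vertical}) and Lemma \ref{diverge}.

Hence we may take $s=r+1$ with an integer $r\geq0$. For a holomorphic function $f$, regarded as having weight $-2r$, the function $R^rf$ has eigenvalue $-r(r+1)$. It is a polynomial in $1/y$ with holomorphic coefficients, and its top term is $c_0fy^{-r}$ with a nonzero real constant $c_0$. For $n\neq0$, the functions $R^r(q^n)$ and $\overline{R^r(q^{-n})}$ span the possible $n$-th Fourier terms of $F$. For $n=0$, so do $y^{-r}$ and $y^{r+1}$. Therefore
\begin{equation}\label{decomp}
F=R^rf+\overline{R^rg}+cy^{r+1},
\end{equation}
where $f$ and $g$ are Laurent series in $q^{1/N}$ with finite principal parts which converge on $\HH$.

The operator $R^{r+1}$ kills $\overline{R^rg}$, because $R^rg$ is killed by $r+1$ lowering operators. It sends $y^{r+1}$ to a nonzero constant. By Bol's identity,
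\[
R^{r+1}F=(2i)^{2r+1}u^{(2r+1)},\qquad u:=f+c'z^{2r+1},
\]
where $c'$ is a fixed nonzero multiple of $c$. An expansion of the shape (\ref{decomp}) holds at every cusp, so $u$ is an Eichler integral.

Let $x\in I\cap\QQ$. By (\ref{decomp}), $F(x+iy)$ lies in $\mathcal P[y,y^{-1}]$. The field $\mathcal M(y)$ is algebraically closed in $\mathcal P(y)$, since $\mathcal M$ is algebraically closed in $\mathcal P$ and $y$ is transcendental. By (\ref{vertical}), the coefficient of $y^{-r}$ lies in $\mathcal M$. With $g^c(z):=\overline{g(-\bar z)}$, this says that
\[
v_x(z):=f(z+x)+g^c(z-x)\in\mathcal M.
\]
For small rational $t$, it follows that
\[
f(z+x+2t)-f(z+x)=v_{x+t}(z+t)-v_x(z)\in\mathcal M.
\]
Since $\mathcal M$ is stable under rational translations, Lemma \ref{eichler} applies to $u$. Thus $f+c'z^{2r+1}-p$ is modular for some $p\in V$. The polynomial $c'z^{2r+1}-p$ is then periodic, hence constant. So $c=0$, and $f$ differs by a constant from a weakly holomorphic modular form $f_1$ of weight $-2r$.

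The fields $H_z$ are stable under complex conjugation, so $\overline F$ also has singular moduli. Hence $g$ differs by a constant from a weakly holomorphic modular form $g_1$. The invariant function $F-R^rf_1-\overline{R^rg_1}$ is a multiple of $y^{-r}$. It vanishes if $r>0$, and it can be absorbed into $f_1$ if $r=0$. The last assertion follows because a nonzero Maass cusp form has positive eigenvalue.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{harmonic}]
By \cite[Section 3]{BF}, we can write
\[
F(z)=\sum_{n\gg-\infty}a^+(n)q^n+a^-(0)c(y)+\sum_{\substack{n\ll\infty\\ n\neq0}}a^-(n)\Gamma(1-k,-4\pi ny)q^n.
\]
Here $c(y)$ is $y^{1-k}$, or $\log y$ if $k=1$, and a branch of the incomplete gamma function is fixed. Suppose that $\xi_k(F)$ is not constant. Then there is a largest $\mu\neq0$ with $a^-(\mu)\neq0$. Choose $x_1,x_2\in I\cap\QQ$ with $e(\mu x_1)\neq e(\mu x_2)$, and put
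\[
F_1(z):=F(z)-\sum_{n\leq-\mu}a^+(n)q^n,\qquad\psi(y):=F_1(x_1+iy)-F_1(x_2+iy).
\]
The subtracted sum is finite, so $\psi$ is algebraic over $\mathcal P(y)$ by (\ref{vertical}). The term $a^-(0)c(y)$ cancels in $\psi$, and all remaining terms are exponentially smaller than the one containing $a^-(\mu)$. Hence
\[
\psi(y)\sim c_1e^{2\pi\mu y}y^{-k}\sum_{l\geq0}\frac{(k)_l}{(4\pi\mu y)^l},\qquad c_1\neq0.
\]
This series diverges, since $k\notin\{0,-1,-2,\dots\}$, and we have a contradiction to Lemma \ref{diverge}. Therefore $\xi_k(F)$ is constant. It has weight $2-k$, so it vanishes unless $k=2$.
\end{proof}

\end{document}
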